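\documentclass[10pt]{amsart}
\usepackage{amssymb}

\def\zz{{\mathbb Z}} \def\pp{{\mathbb P}} \def\ee{{\mathbb E}} \def\qq{{\mathbb Q}}
\def\AV{{\mathcal A}} \def\CC{{\mathcal C}} \def\FF{{\mathcal F}} \def\PP{{\mathcal P}}
\def\exc{\operatorname{exc}} \def\diam{\operatorname{diam}}
\def\Ent{\operatorname{Ent}} \def\sgn{\operatorname{sign}}
\def\step#1#2{\medskip\noindent{\bf\em #1} (#2).\ }

\newtheorem{theorem}{\em Theorem}
\newtheorem{corollary}{\em Corollary}
\newtheorem{definition}{\em Definition}
\newtheorem{question}{\em Question}
\newtheorem{proposition}{\em Proposition}
\newtheorem{lemma}{\em Lemma}
\newtheorem*{facts}{\em Facts}
\newtheorem*{selection}{\em Selection Lemma}

\begin{document}

\title[Zero-temperature chaos in the random-field Ising model]
{Non-existence of the zero-temperature limit of Gibbs states:\\
the case of the random-field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}


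\begin{abstract}
The Gibbs measures of a finite-range potential on $\zz$ converge as the temperature goes to zero. The known finite-state, finite-range counterexamples in higher dimension rest on tilings which simulate Turing machines. We prove that convergence already fails for the nearest-neighbour ferromagnetic Ising model on $\zz^d$ in a bounded i.i.d.\ field, for every $d\geq3$. The field can be chosen with six values, or with a density. Almost surely, all Gibbs measures converge to a positively magnetized ground state along one deterministic sequence of temperatures, and to a negatively magnetized one along another. In the families of field laws that we consider, this behaviour is Baire generic once a bias is tuned to phase coexistence. The two main tools are a renormalization of the field by convex projections, and arithmetic resonances which give one of the two phases a larger residual entropy.
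\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a lattice system is cooled, its Gibbs states accumulate on ground states. If several ground states compete, one would like to know whether the system eventually settles on one of them, or at least on a definite mixture.

On $\zz$, with finitely many spin values and a finite-range potential, it always does. This was proved by Br\'emont \cite{Br} and Leplaideur \cite{Le}, and Chazottes, Gambaudo and Ugalde \cite{CGU} approached the limit by renormalization; see also \cite{JP}. In general it does not. Van Enter and Ruszel \cite{vER} gave the first example, with circle-valued spins, and borrowed from the theory of spin glasses the name {\em chaotic temperature dependence}. Chazottes and Hochman \cite{CH} found Lipschitz examples on $\zz$ and finite-range examples on $\zz^d$, $d\geq3$. Finite-range examples on $\zz^2$ came later \cite{CS,BBDT,GST}.

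In all these examples the interaction is designed for the purpose. Either an infinite sequence of oscillations is written into the potential, or a finite set of tiles computes it. This leaves open whether the phenomenon occurs in any of the standard models of statistical mechanics. We examine the random-field Ising model
\begin{equation}\label{ham}
H_h(\sigma)=-\sum_{x\sim y}\sigma_x\sigma_y-\sum_x h_x\sigma_x,\qquad \sigma\in\{-1,+1\}^{\zz^d},
\end{equation}
where the first sum runs over the edges of $\zz^d$ and the $h_x$ are i.i.d.

\begin{question}\label{q1}
Suppose that the $h_x$ are bounded, or even take finitely many values. For almost every $h$, can one choose a Gibbs measure at each inverse temperature $\beta$ so as to obtain a limit when $\beta\to+\infty$?
\end{question}

The model is a ferromagnet and satisfies the FKG inequality, so one might expect a positive answer. For $d\leq2$ and fields with a density the answer is indeed positive, by the theorem of Aizenman and Wehr \cite{AW}. We prove that it is negative for every $d\geq3$. The failure is macroscopic: the magnetization of every Gibbs state swings infinitely often between values close to $+1$ and values close to $-1$.

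Informally, the mechanism is the following. We take a field which is very weak at most sites and strong at a few, and we adjust its bias so that a plus and a minus ground state coexist. Energy then favours neither phase, and the choice is left to residual entropy. Reversing a path $S$ of $n$ plus spins surrounded by plus spins costs
\[
2\Big((2d-2)n+2+\sum_{x\in S}h_x\Big).
\]
We call the law of the field resonant if this quantity can vanish and no other arithmetic coincidence occurs. No connected set of $n$ sites has a larger boundary than such a path. This forces {\em every} connected set which can be reversed at no cost to be surrounded by plus spins. Hence the plus phase has all the degeneracies of the minus phase, and we show that it has more. The plus phase is therefore selected, however large $n$ may be. Resonances favouring either phase are dense, and Baire's theorem produces laws for which the two phases win in turn.

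Such laws cannot be symmetric, so we also have to establish coexistence without symmetry. We do so by repeatedly projecting the field on the convex set of fields which create no droplet in a given box. This operation preserves ground states and leaves the coupling constant unchanged. Only the field is renormalized.

\bigskip\noindent{\bf Scope of the article}.
Section \ref{setup} fixes the notation. Section \ref{prep} introduces the laws of the field and the resonances. The main result is stated in Section \ref{main}. It is deduced in Section \ref{mainproof} from a ``Selection Lemma'', and applied in Section \ref{examples} to six-valued fields and to densities. The Selection Lemma is proved in Section \ref{selproof} from two lemmas, whose proofs occupy Section \ref{aux}. The appendices contain a probability estimate and some elementary geometry.

\section{Settings and Generalities}\label{setup}

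\subsection{Notations}
Unless otherwise stated, $d\geq3$. The letters $C$ and $\kappa$ denote positive constants depending only on $d$. Distances and diameters refer to the supremum norm, connectedness refers to the nearest-neighbour graph, and $e_1,\dots,e_d$ is the canonical basis. For $A\subset\zz^d$, we write $\partial A$ for the set of edges with exactly one end in $A$. The {\em neighbours} of $A$ are the other ends of these edges. For a field $g$ we put $g(A)=\sum_{x\in A}g_x$.

A {\em cluster} of a configuration $\sigma$ is a connected component of $\{\sigma=+1\}$ or of $\{\sigma=-1\}$. We say that $\sigma$ is {\em of type $+$} if all its minus clusters are finite, and {\em of type $-$} if all its plus clusters are finite.

\subsection{Ground States and Gibbs States}
The sum \eqref{ham} is formal, but $H_h(\tau)-H_h(\sigma)$ makes sense when $\tau$ is a {\em finite perturbation} of $\sigma$, that is, differs from it at finitely many sites. If $\sigma=+1$ on a finite set $A$ and $\sigma^A$ is obtained by reversing $A$, then
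\begin{equation}\label{flip}
H_h(\sigma^A)-H_h(\sigma)=2h(A)+2\sum_{xy\in\partial A,\ x\in A}\sigma_y .
\end{equation}
A {\em minimizer in} a finite set $\Lambda$ has least energy among the configurations which agree with it outside $\Lambda$. A {\em ground state} is a minimizer in every finite set. We use the following standard consequences of ferromagnetism; see for instance \cite{Bo}.

\begin{facts}\
\begin{enumerate}
\item $H_h(\sigma\vee\tau)+H_h(\sigma\wedge\tau)\leq H_h(\sigma)+H_h(\tau)$. For a given boundary condition there are a largest and a smallest minimizer in $\Lambda$. Both increase with the field and with the boundary condition.
\item As $\Lambda\uparrow\zz^d$, the largest minimizer with plus boundary condition decreases to the largest ground state $\sigma^+=\sigma^+(h)$. The smallest ground state $\sigma^-$ is obtained symmetrically.
\item The finite-volume Gibbs measures with minus boundary condition increase to a Gibbs measure $\mu^-_{\beta,h}$, which is stochastically the smallest one. The largest one, $\mu^+_{\beta,h}$, is obtained symmetrically.
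\item Under any Gibbs measure, the probability that reversing a given finite set lowers the energy by more than $\epsilon$ is at most $e^{-\beta\epsilon}$. In particular, accumulation points of Gibbs measures as $\beta\to+\infty$ are carried by ground states.
\end{enumerate}
\end{facts}

Let $\pp$ be the law of the field. A {\em stationary ground state} is a translation-invariant probability measure on pairs $(h,\sigma)$, with first marginal $\pp$, under which $\sigma$ is almost surely a ground state for $h$.

\subsection{Scales}
We fix a power of two $L_0$, large enough in terms of $d$, and we put
\begin{equation}\label{scales}
L_{k+1}=L_k^{8d},\qquad \eta=L_1^{-d},\qquad p=L_3^{-5d}.
\end{equation}
A site $x$ is {\em weak} if $|h_x|\leq\eta$.

\section{Preparatory results and reduction of the problem}\label{prep}

\subsection{Profiles}
A {\em profile} is a triple $\pi=(\pi_+,\pi_-,\pi_0)$ of probability measures on $[\eta/2,\eta]$, $[-\eta,-\eta/2]$ and $[-2d,2d]$ respectively. With the weak topology, profiles form a compact metrizable space $\PP$. Given a profile $\pi$ and a {\em bias} $t\in[0,1]$, we let $\pp=\pp_{\pi,t}$ be the law of an i.i.d.\ field with marginal
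\[
(1-p)\big(t\,\pi_++(1-t)\,\pi_-\big)+p\,\pi_0 .
\]
The {\em reflection} $h\mapsto-h$ sends $\pp_{\pi,t}$ to $\pp_{\bar\pi,1-t}$, where $\bar\pi$ is the mirror image of $\pi$.

\subsection{Resonances and Free Sets}

\begin{definition}[Resonant profiles]\label{defres}
A profile $\pi$ is {\em $+$resonant of order $n$} if its three measures have finitely many atoms and the following holds. Among the atoms there are
\[
a=-(2d-2)+\delta,\qquad b=-(2d-2)-\delta',\qquad c>2d-2,
\]
with $\delta,\delta'\in[\frac14,\frac12]$, and there are positive integers $n_a,n_b$ with sum $n$, such that the integer linear relations between $1$ and the atoms are exactly the integer multiples of
\begin{equation}\label{res}
n_a\,a+n_b\,b+\big((2d-2)n+2\big)=0 .
\end{equation}
It is {\em $-$resonant of order $n$} if $\bar\pi$ is $+$resonant of order $n$.
\end{definition}

Relation \eqref{res} can also be written $n_b\delta'-n_a\delta=2$.

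A {\em free set} of a ground state $\sigma$ is a finite, non-empty, connected set on which $\sigma$ is constant and whose reversal costs no energy. Let $N_\Lambda(\sigma)$ be the number of free sets contained in $\Lambda$.

\begin{lemma}[Free Sets]\label{free}
Let $\pi$ be $+$resonant of order $n$. For almost every $h$, every ground state $\sigma$ has the following properties.
\begin{enumerate}
\item Each free set has $n$ sites, the field on it takes only the values $a$ and $b$, and $\sigma=+1$ at all its neighbours.
\item If $\sigma'\geq\sigma$ is a ground state, each finite component of $\{\sigma<\sigma'\}$ is free for both $\sigma$ and $\sigma'$.
\item Distinct free sets are disjoint and not adjacent. There are $2^{N_\Lambda(\sigma)}$ minimizers in $\Lambda$ with boundary condition $\sigma$.
\item Each free set of $\sigma$ is a free set of $\sigma^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
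(1) By \eqref{flip}, a free set $S$ satisfies $h(S)+k=0$, where $k=\sum_{xy\in\partial S,\,x\in S}\sigma_y$. Almost surely, $h(S)$ is not an integer for any finite set $S$ containing a site whose field is not an atom. So $h(S)+k=0$ is $m$ times \eqref{res} for some $m\geq1$. Thus $|S|=mn$ and $k=(2d-2)|S|+2m$. As $S$ is connected, it contains at least $|S|-1$ edges, whence $k\leq|\partial S|\leq(2d-2)|S|+2$. It follows that $m=1$ and $k=|\partial S|$.

(2) The two configurations agree at the neighbours of the component. The costs of reversing it in $\sigma$ and in $\sigma'$ are therefore opposite, and both are non-negative.

(3) The minimizers in question are ground states. Let $\sigma_*$ and $\sigma^*$ be the smallest and the largest of them. For any such minimizer $\tau$, the components of $\{\sigma_*<\tau\}$ have exactly $n$ sites, by (1) and (2). So they are components of $\{\sigma_*<\sigma^*\}$. Conversely, these components can be reversed independently at no cost. They are thus the free sets of $\sigma$ in $\Lambda$, and both claims follow.

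(4) Setting a free set $S$ of $\sigma$ to $+1$ gives a ground state equal to $+1$ on $S$ and at its neighbours. The same is then true of $\sigma^+$, and \eqref{flip} applies.
\end{proof}

\subsection{Rich Families}

\begin{definition}[Rich families]
A {\em rich family} is a non-empty set $\FF\subset\PP$ with a complete metric, whose topology is at least as fine as the weak one, and which has the following property. The weak closure in $\PP$ of every non-empty open subset of $\FF$ contains $+$resonant profiles and $-$resonant profiles of arbitrarily large order.
\end{definition}

We shall see in Section \ref{examples} that six-valued fields and fields with a density give rise to rich families. A negative answer to Question \ref{q1} will thus follow from a positive answer to the next one.

\begin{question}\label{q2}
Does every rich family contain a profile $\pi$ such that, for some bias $t$ and $\pp_{\pi,t}$-almost every field, no choice of Gibbs measures converges as $\beta\to+\infty$?
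\end{question}

\section{Main Theorem}\label{main}

\subsection{Non-convergence when temperature goes to zero}

\begin{theorem}\label{thm}
Let $d\geq3$ and let $\FF$ be a rich family. For every $\pi$ in a dense $G_\delta$ subset of $\FF$, there are a bias $t\in(0,1)$ and a deterministic sequence $\beta_j\uparrow+\infty$ such that the following holds for $\pp_{\pi,t}$-almost every $h$.
\begin{enumerate}
\item The ground state $\sigma^+$ is of type $+$, and $\sigma^-$ is of type $-$. The set of sites where $\sigma^+=+1$ and $\sigma^-=-1$ has density at least $0.99$.
\item For every choice of Gibbs measures $\mu_\beta$ of \eqref{ham},
\[
\lim_{j\to\infty}\mu_{\beta_{2j}}=\delta_{\sigma^+},\qquad
\lim_{j\to\infty}\mu_{\beta_{2j+1}}=\delta_{\sigma^-}
\]
in the weak-$^*$ topology.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For every $d\geq3$ there is an i.i.d.\ field with six values, and also a bounded i.i.d.\ field with a density, for which almost surely no family $(\mu_\beta)_{\beta>0}$ of Gibbs measures of \eqref{ham} converges as $\beta\to+\infty$.
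\end{corollary}

Since the sequence $(\beta_j)$ does not depend on $h$, averaging over the disorder does not restore convergence. For fields with a density the restriction on $d$ is sharp. Indeed, when $d\leq2$ and the field is bounded, i.i.d.\ and absolutely continuous, the ground state is almost surely unique \cite{AW}, and all Gibbs measures converge to it by Fact (4).

\subsection{Comparison with previous results}
The finite-range examples of \cite{CH,CS,BBDT,GST} have no disorder, but they use large alphabets and embedded computations. Here the spins take two values, the interaction is that of the Ising ferromagnet, and only a one-site distribution is chosen. Letting two phases take the lead in entropy alternately is the idea of \cite{vER,CH}. Obtaining non-convergence by perturbing nearby convergent models is close to the sensitive dependence of Coronel and Rivera-Letelier \cite{CRL}. That the residual entropy of the random-field model jumps at rational values of the field was observed numerically by Bastea and Duxbury \cite{BD}. What we add is a dense set of resonances whose effect on the competition between the two phases has a provable sign.

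Coexistence in dimension $d\geq3$ was predicted by Imry and Ma \cite{IM} and, after \cite{FFS}, proved by Imbrie \cite{Im} and by Bricmont and Kupiainen \cite{BK}. Ding and Zhuang \cite{DZ} found a short proof. These results concern symmetric fields, for which $\ee\,\mu^-_{\beta,h}(\sigma_0)\leq0$ at all temperatures, so that the conclusion of Theorem \ref{thm} is impossible. A programme for non-symmetric disorder was outlined by Zahradn\'\i k \cite{Za}. We use coexistence as a tool, and we prove from scratch the zero-temperature statement that we need. The multiscale scheme is in the tradition of \cite{Im,BK}. The projection on which it rests is the one used in total variation denoising \cite{ROF}, whose link with Ising ground states is explained in \cite{Ch}.

We do not treat two-valued fields, nor Lebesgue-typical values of the atoms. We also do not prove that the reversals of the magnetization are sharp phase transitions at positive temperature.

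\section{The Selection Lemma: Proof of Theorem \ref{thm}}\label{mainproof}

The theorem rests on the following statement, proved in Section \ref{selproof}.

\begin{selection}
There is a compact set $\CC\subset\PP\times(0,1)$, invariant under reflection and projecting onto $\PP$, such that the following holds for every $(\pi,t)\in\CC$.
\begin{enumerate}
\item Assertion {\rm(1)} of Theorem \ref{thm} is almost surely true.
\item If $\pi$ is $+$resonant of order $n>L_0$, then
\[
\liminf_{\beta\to+\infty}\ \ee\,\mu^-_{\beta,h}(\sigma_0)\ \geq\ \ee\,\sigma^+_0-2^{1-n}.
\]
\end{enumerate}
\end{selection}

\step{Step 1}{Open conditions}
For $j\geq1$, let $O_j^+$ be the set of $(\pi,t)$ such that
\[
\ee\,\mu^-_{\beta,h}(\sigma_0)>\ee\,\sigma_0^+-1/j\quad\text{for some }\beta>j .
\]
By Fact (3), the left-hand side is a supremum of continuous functions of $(\pi,t)$. The spin at the origin in the largest minimizer in $\Lambda$, with plus boundary condition, is an upper semicontinuous function of $h_\Lambda$. By Fact (2), $\ee\,\sigma_0^+$ is therefore upper semicontinuous in $(\pi,t)$. Hence $O_j^+$ is open. So is
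\[
G_j^+=\{\pi\in\PP:\ (\pi,t)\in O^+_j\text{ whenever }(\pi,t)\in\CC\},
\]
whose complement is the projection of the compact set $\CC\setminus O_j^+$. Let $G_j^-$ be the reflection of $G_j^+$.

\step{Step 2}{Baire's theorem}
By the Selection Lemma, $G_j^+$ contains all $+$resonant profiles of large order. So it meets the weak closure of every non-empty open subset of $\FF$. Being weakly open, it meets that subset itself. The same holds for $G_j^-$. Therefore $\FF\cap\bigcap_j(G_j^+\cap G_j^-)$ is a dense $G_\delta$ subset of $\FF$. We fix $\pi$ in this set, and any $t$ with $(\pi,t)\in\CC$.

\step{Final Step}{Almost sure convergence}
There are $\beta'_j>j$ such that the variables $D_j=\mu^-_{\beta'_j,h}(\sigma_0)-\sigma^+_0$ satisfy $\ee D_j>-1/j$. By Fact (4), their positive parts tend to $0$ for every $h$. Thus $\ee|D_j|\to0$. Passing to a subsequence and using stationarity, we get that almost surely $\mu^-_{\beta'_j,h}(\sigma_x)\to\sigma^+_x$ for all $x$.

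For arbitrary Gibbs measures, Fact (3) now gives $\liminf_j\mu_{\beta'_j}(\sigma_x)\geq\sigma^+_x$, and Fact (4) gives $\limsup_j\mu_{\beta'_j}(\sigma_x)\leq\sigma^+_x$. Hence $\mu_{\beta'_j}\to\delta_{\sigma^+}$. In the same way, the sets $G_j^-$ provide a sequence along which all Gibbs measures tend to $\delta_{\sigma^-}$. Interlacing subsequences of these two sequences proves Theorem \ref{thm}. \qed

\section{Examples}\label{examples}

The first two examples prove Corollary \ref{cor}.

\subsection{Fields with Six Values}\label{six}
Let $\pi_+$ and $\pi_-$ be Dirac masses, and let $\pi_0$ be uniform on the four points
\[
-(2d-2)+\delta_1,\quad-(2d-2)-\delta_2,\quad(2d-2)-\delta_3,\quad(2d-2)+\delta_4,
\]
with $\delta_i\in[\frac14,\frac12]$. These profiles are parametrized by a compact box of $\mathbb R^6$, and they form a rich family. To see this, take an interior point of the box and a large prime $n_b$. Choose an integer $n_a$, not divisible by $n_b$, within distance $2$ of $(n_b\delta_2-2)/\delta_1$. The hyperplane $n_b\delta_2-n_a\delta_1=2$ passes within distance $C/n_b$ of our point. Its points which lie on no other rational hyperplane are dense in it. Those in the box are $+$resonant of order $n_a+n_b$, because $n_a$ and $n_b$ are coprime. The $-$resonances are obtained in the same way from $\delta_3$ and $\delta_4$.

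\subsection{Fields with a Density}
Let $\pi_+$ and $\pi_-$ be uniform on their intervals, and let $\pi_0$ range over all probability densities $f$ on $[-2d,2d]$, with the $L^1$ metric. Choose $a,b,c$ as in Subsection \ref{six}. Replacing $f$ by
\[
(1-\epsilon)f+\tfrac{\epsilon}{3}(\delta_a+\delta_b+\delta_c)
\]
gives a $+$resonant profile, of order as large as we wish. This measure is a weak limit of densities within distance $2\epsilon$ of $f$. The same can be done with $-a,-b,-c$, so the family is rich. For these fields all finite-volume minimizers are almost surely unique. The oscillations are caused by excitations of small positive energy.

\subsection{Arbitrary Profiles}
Every profile is a weak limit of profiles without atoms, to which the preceding construction applies. So $\PP$ itself is rich, and the conclusion of Theorem \ref{thm} holds for a generic profile.

\section{Proof of the Selection Lemma}\label{selproof}

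We use two lemmas, both proved in Section \ref{aux}. For a finite set $K$, let $w(K)$ be the number of lattice lines parallel to $e_3$ which meet $K$.

\begin{lemma}[Stability of the Two Phases]\label{stab}
There is a compact set $\CC\subset\PP\times(0,1)$, invariant under reflection and projecting onto $\PP$, with the following property. For $(\pi,t)\in\CC$ and each site $z$, there is an event ``$z$ is regular'', of probability at least $0.99$, such that:
\begin{enumerate}
\item If $z$ is regular, all sites within distance $3L_0$ of $z$ are weak.
\item Let $z$ be regular, $\sigma$ a ground state and $\tau$ a finite perturbation of $\sigma$. If $\tau$ has a finite cluster $K$, of diameter greater than $L_0$, within distance $L_0$ of $z$, then
\[
H_h(\tau)-H_h(\sigma)\geq\max\big(L_0,w(K)\big).
\]
\item Under any stationary ground state, $\sigma$ is almost surely of type $+$ or of type $-$.
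\item $\pp(\sigma^+_0=-1)\leq0.01$ and $\pp(\sigma^-_0=+1)\leq0.01$.
\end{enumerate}
\end{lemma}

\begin{lemma}[A Set which is Free in One Phase Only]\label{path}
Let $(\pi,t)\in\CC$, with $\pi$ $+$resonant of order $n>L_0$. Almost surely, $\sigma^+$ has a free set with a neighbour $y$ such that $\sigma^-_y=-1$.
\end{lemma}

\step{First Step}{Coexistence}
This step uses only Lemma \ref{stab}. In every ground state, a regular site belongs to an infinite cluster. Indeed, a finite cluster of diameter greater than $L_0$ is excluded by (2) with $\tau=\sigma$. A smaller cluster $K$ consists of weak sites, so $|h(K)|<1$, and reversing it lowers the energy.

The law of $(h,\sigma^+)$ is a stationary ground state. By (3) and ergodicity, $\sigma^+$ is almost surely of type $+$ or almost surely of type $-$. In the second case it would equal $-1$ at regular sites, contrary to (4). So $\sigma^+$ is of type $+$, and likewise $\sigma^-$ is of type $-$. At regular sites they equal $+1$ and $-1$ respectively. The ergodic theorem now gives the first assertion of the Selection Lemma.

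\step{Second Step}{Lower bound on the entropy}
Let $\pi$ be $+$resonant of order $n>L_0$. Put $\qq_\beta=\pp(dh)\,\mu^-_{\beta,h}(d\sigma)$, and let $\qq$ be an accumulation point of $\qq_\beta$ as $\beta\to+\infty$. By Fact (4), $\qq$ is a stationary ground state. Define
\[
\rho^+=\pp(0\text{ lies in a free set of }\sigma^+),\qquad
\rho=\qq(0\text{ lies in a free set of }\sigma).
\]
Let $\Lambda$ be a cube, and let $\Lambda'$ be a large cube tiled by translates of $\Lambda$. The entropy of a Gibbs distribution in $\Lambda'$ with partition function $Z$ is at least $\log Z+\beta\min H$. This quantity changes by at most $4\beta|\partial\Lambda'|$ when the boundary condition is changed. For the boundary condition $\sigma^+$ it is at least $N_{\Lambda'}(\sigma^+)\log2$, by Lemma \ref{free}. By subadditivity and stationarity, the conditional Shannon entropies satisfy
\[
\frac{|\Lambda'|}{|\Lambda|}\Ent_{\qq_\beta}(\sigma_\Lambda\,|\,h_\Lambda)
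\geq\Ent_{\qq_\beta}(\sigma_{\Lambda'}\,|\,h,\sigma_{\zz^d\setminus\Lambda'})
\geq\ee N_{\Lambda'}(\sigma^+)\log2-4\beta|\partial\Lambda'| .
\]
We divide by $|\Lambda'|$ and let $\Lambda'\uparrow\zz^d$, and then let $\beta\to+\infty$. This gives
\begin{equation}\label{lower}
\Ent_{\qq}(\sigma_\Lambda\,|\,h_\Lambda)\geq|\Lambda|\,\frac{\rho^+}{n}\log2 .
\end{equation}
To justify the last limit, recall that the conditional entropy is the infimum of the entropies conditioned on finite Borel partitions of the range of $h_\Lambda$. Each of these is weakly continuous on measures with the fixed marginal $\pp$. So the infimum is upper semicontinuous.

\step{Third Step}{Upper bound on the entropy}
Under $\qq$, given $h_\Lambda$ and the spins on the outer layer of $\Lambda$, the remaining spins of $\Lambda$ form a minimizer. By Lemma \ref{free},
\[
\Ent_{\qq}(\sigma_\Lambda\,|\,h_\Lambda)\leq\Big(|\partial\Lambda|+|\Lambda|\,\frac\rho n\Big)\log2 .
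\]
Together with \eqref{lower}, this gives $\rho\geq\rho^+$. But every free set of $\sigma$ is free for $\sigma^+$. By stationarity, $\sigma$ and $\sigma^+$ have $\qq$-almost surely the same free sets.

\step{Last Step}{Exclusion of the minus phase}
Let $S$ and $y$ be given by Lemma \ref{path}. The set $S$ is free for $\sigma$, so $\sigma_y=+1>\sigma^-_y$. If $\sigma$ were of type $-$, the component of $y$ in $\{\sigma^-<\sigma\}$ would be finite, hence free for $\sigma$. This contradicts part (3) of Lemma \ref{free}, since $y$ is a neighbour of $S$. Thus $\sigma$ is $\qq$-almost surely of type $+$.

The components of $\{\sigma<\sigma^+\}$ are then finite, hence free for $\sigma^+$, and
\[
\int\sigma_0\,d\qq\geq\ee\,\sigma_0^+-2\rho^+ .
\]
A free set consists of $n$ sites which are not weak, and at most $C^n$ connected sets of $n$ sites contain the origin. So $\rho^+\leq(Cp)^n\leq2^{-n}$. The Selection Lemma follows. \qed

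\section{Auxiliary Lemmas}\label{aux}

\subsection{Projection of the Field}
The {\em excess} of a field $g$ in a finite set $V$ is
\[
\exc(g,V)=\max_{A\subset V}\big(|g(A)|-|\partial A|\big)\geq0 .
\]
We say that $g$ is {\em balanced} in $V$ if its excess vanishes. This means that both constant configurations are minimizers in $V$. For a cube $U$, the fields on $U$ which are balanced form a compact convex set. We denote by $\Pi_Ug$ the field obtained from $g$ by replacing its restriction to $U$ with the Euclidean projection on this set. The map $\Pi_U$ is continuous and odd.

\begin{lemma}[Projection]\label{proj}
Let $g'=\Pi_Ug$ and $u=g-g'$. For a configuration $\tau$, let $\tau^*$ be equal to $\sgn u$ where $u\neq0$, and to $\tau$ elsewhere.
\begin{enumerate}
\item $\|u\|_1\leq2\exc(g,U)$, and $\exc(g',V)\leq\exc(g,V)$ for every finite set $V$.
\item If $\sigma$ is a ground state for $g$ and $\tau$ is a finite perturbation of $\sigma$, then
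\[
H_g(\tau)-H_g(\sigma)\geq H_{g'}(\tau)-H_{g'}(\sigma)\geq0 .
\]
\item If $\tau$ is a minimizer for $g'$ in $\Lambda\supset U$, then $\tau^*$ is a minimizer for $g$ in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $g'$ maximizes $\langle u,f\rangle$ among the fields $f$ balanced in $U$. For such $f$,
\begin{align*}
\langle u,f\rangle&=\int_0^\infty\big(f(\{u>s\})-f(\{u<-s\})\big)\,ds\\
&\leq\int_0^\infty\big(|\partial\{u>s\}|+|\partial\{u<-s\}|\big)\,ds=\sum_{x\sim y}|u_x-u_y| .
\end{align*}
Equality holds for the balanced field $f_x=\sum_{y\sim x}\sgn(u_x-u_y)$, and hence for $g'$. Considering small $s$, we see that $M_+=\{u>0\}$ and $M_-=\{u<0\}$ satisfy
\begin{equation}\label{tight}
g'(M_+)=|\partial M_+|,\qquad g'(M_-)=-|\partial M_-| .
\end{equation}
The function $F(A)=|\partial A|-g'(A)$ is submodular, is non-negative on subsets of $U$, and vanishes at $M_+$. Take a configuration with set of plus spins $P$, and set $M_+$ to $+1$. The energy $H_{g'}$ changes by
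\[
2\big(F(P\cup M_+)-F(P)\big)\leq2\big(F(M_+)-F(P\cap M_+)\big)\leq0,
\]
where the first difference involves finitely many terms. Similarly, setting $M_-$ to $-1$ does not increase $H_{g'}$. In particular
\begin{equation}\label{star}
H_{g'}(\tau^*)\leq H_{g'}(\tau)\quad\text{for every }\tau .
\end{equation}

(1) By \eqref{tight}, $\|u\|_1=(g(M_+)-|\partial M_+|)+(-g(M_-)-|\partial M_-|)\leq2\exc(g,U)$. Now let $A\subset V$ and $A_1=A\setminus M_+$. We apply the above to the configuration with set of minus spins $A$, and we use that $g'\geq g$ on $A_1$. This gives
\[
|\partial A|+g'(A)\geq|\partial A_1|+g'(A_1)\geq|\partial A_1|+g(A_1)\geq-\exc(g,V).
\]
The other sign is symmetric.

(2) We have $H_g=H_{g'}-\langle u,\cdot\,\rangle$. By \eqref{star}, $H_g(\sigma^*)<H_g(\sigma)$ unless $\sigma^*=\sigma$. So $\sigma^*=\sigma$. The first inequality is then $\langle u,\sigma-\tau\rangle\geq0$. For the second,
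\[
H_{g'}(\tau)-H_{g'}(\sigma)\geq H_{g'}(\tau^*)-H_{g'}(\sigma)=H_g(\tau^*)-H_g(\sigma)\geq0 .
\]

(3) By \eqref{star}, $\tau^*$ minimizes $H_{g'}$. It also maximizes $\langle u,\cdot\,\rangle$.
\end{proof}

\subsection{Renormalized Fields}
We use the standard partitions of $\zz^d$ into dyadic cubes. A {\em $k$-block} is a dyadic cube of side $L_k$. A {\em $k$-box} is a cube of side $2L_k$ made of $k$-blocks. Every set of diameter at most $L_k$ lies in a $k$-box. The $k$-boxes fall into $2^d$ tilings of $\zz^d$. The {\em $k$-th sweep} takes these tilings in a fixed order and applies $\Pi_U$ to all the boxes $U$ of each.

Let $g_0$ be obtained from $h$ by the $0$-th sweep, and $g_k$ from $g_{k-1}$ by the $k$-th sweep for $k\geq1$. Part (1) of Lemma \ref{proj} has two consequences. First, $g_k$ is balanced in every $k$-box, so that $|g_k|\leq2d$. Second, the projection in a box changes the field, in $\ell^1$ norm, by at most twice the excess in that box at the start of the sweep. By part (2), applied one box at a time,
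\begin{equation}\label{compare}
H_h(\tau)-H_h(\sigma)\geq H_{g_k}(\tau)-H_{g_k}(\sigma)\geq0
\end{equation}
for every ground state $\sigma$ for $h$ and every finite perturbation $\tau$ of $\sigma$.

The value of $g_k$ at $x$ is a continuous function of the field $h$ within distance $2^{d+2}L_k$ of $x$. The law of $g_k$ is invariant under $2L_k\zz^d$. Let $m_k=m_k(\pi,t)$ be the average of $\ee g_k$ over a period. It is continuous in $(\pi,t)$ and changes sign under reflection. In the estimates below we use the conventions $g_{-1}=0$ and $m_{-1}=0$.

A dyadic cube $D$ of side $\ell\in[L_k,L_{k+1}]$ is {\em $k$-charged} if
\[
\big|g_{k-1}(D)-m_{k-1}|D|\big|>\ell^{\,d-5/4}.
\]

\begin{definition}[Good blocks and quiet boxes]
All $0$-blocks are {\em good}. A $1$-block is good if all sites within distance $L_1$ of it are weak, and a $1$-box is {\em quiet} if its $1$-blocks are good. For $k\geq1$:
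\begin{itemize}
\item a $k$-block is {\em active} if it lies in a $k$-box which is not quiet;
\item a $(k+1)$-block is good if it contains no $k$-charged cube and at most $L_k^{1/4}$ active $k$-blocks;
\item a $(k+1)$-box is quiet if its $(k+1)$-blocks are good, and so are all $k$-blocks within distance $L_k$ of it.
\end{itemize}
Blocks which are not good are {\em bad}.
\end{definition}

Note that bad blocks are active. The next estimate is proved in Appendix \ref{appA}.

\begin{proposition}[Quiet Boxes are Typical]\label{prob}
For all $(\pi,t)$ and $k\geq1$, each $k$-box fails to be quiet with probability at most $q_k:=L_{k+1}^{-2d}$.
\end{proposition}

\subsection{Quiet Boxes are Balanced}
A finite set $A$ is {\em $k$-coarse} if all components of $A$ and of its complement have diameter greater than $L_k$. If such a set is not empty, then $|\partial A|\geq L_k$.

Any subset $A$ of a cube $U$ can be made $k$-coarse as follows. As long as $A$ or its complement has a component $K$ of diameter at most $L_k$, we move $K$ to the other side. Such a component lies in $U$. The move lowers $|\partial A|$ by $|\partial K|$, and it changes $g_k(A)$ by at most $|\partial K|$, since $K$ lies in a $k$-box. We end with a $k$-coarse set $A'\subset U$ such that
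\begin{equation}\label{coarse}
|\partial A|-|g_k(A)|\geq|\partial A'|-|g_k(A')| .
\end{equation}
Components of $A$ or of its complement with diameter greater than $L_k$ never change side.

\begin{lemma}[Renormalization]\label{renorm}
Put $\theta_j=L_{j+2}^{-5/4}$. Let $k\geq0$, and assume that $|m_j|\leq\theta_j$ for $0\leq j<k$. If the $(k+1)$-blocks of a $(k+1)$-box $U$ are good, then $\exc(g_k,U)\leq CL_{k+1}^{1/2}$. If $U$ is quiet, then $g_k$ is balanced in $U$, and more precisely
\begin{equation}\label{margin}
|\partial A|-|g_k(A)|\geq\tfrac12|\partial A'|\quad\text{for all }A\subset U .
\end{equation}
\end{lemma}

\begin{proof}
Let $\AV_\ell$ be the operator which averages a field over the dyadic cubes of side $\ell$. Put $\psi_k=g_{k-1}-\AV_{L_k}g_{k-1}$ and
\[
\Psi_k(A)=\sum_{B\text{ good $k$-block}}|\psi_k(A\cap B)| .
\]
We prove the lemma by induction on $k$, together with the bound
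\begin{equation}\label{Psi}
\Psi_k(A)\leq C\,|\partial A|\sum_{0\leq j<k}L_j^{-1/4}\quad\text{for $k$-coarse }A .
\end{equation}
This bound is trivial for $k=0$. The constants below do not grow with $k$.

\step{Step 1}{Mass of the defects}
For a $(k+1)$-block $B$, let $X(B)$ be the $\ell^1$ norm of $g_k-g_{k-1}$ on $B$ plus the total volume of the bad $k$-blocks in $B$. Let $X(U)$ be the sum of $X(B)$ over the blocks of $U$. We claim that
\begin{equation}\label{X}
X(B)\leq L_{k+1}^{1/2}\ \text{ if $B$ is good},\qquad X(U)\leq CL_k^{3/4}\ \text{ if $U$ is quiet}.
\end{equation}
Suppose first that $k=0$. The field $h$ is balanced in any $0$-box of weak sites. So $g_0=h$ on a good $1$-block $B$, and $X(B)\leq\eta L_1^d=1$.

Suppose now that $k\geq1$. By induction $g_{k-1}$ is balanced in quiet $k$-boxes, so $g_k=g_{k-1}$ outside active $k$-blocks. If $B$ is good, this gives $X(B)\leq CL_k^{d+1/4}\leq L_{k+1}^{1/2}$. If $U$ is quiet, it contains no bad $k$-block, and every $k$-box meeting $U$ consists of good blocks. By induction, the excess of $g_{k-1}$ in such a box is at most $CL_k^{1/2}$. Each of the at most $2^dL_k^{1/4}$ active $k$-blocks of $U$ thus contributes at most $CL_k^{1/2}$ to $X(U)$. This proves \eqref{X}.

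\step{Step 2}{One good block}
On a good $(k+1)$-block $B$, write
\[
\chi:=g_k-\AV_{L_{k+1}}g_{k-1}=(g_k-g_{k-1})+\psi_k+\sum_{\ell}(\AV_\ell-\AV_{2\ell})g_{k-1},
\]
where $\ell$ runs over the powers of two in $[L_k,L_{k+1})$. As $B$ contains no $k$-charged cube, the term of index $\ell$ is bounded by $2\ell^{-5/4}$. It has zero sum on each dyadic cube $D$ of side $2\ell$. Let $\partial_DA$ be the set of edges of $\partial A$ with both ends in $D$. By \eqref{iso}, the sum of this term over $A\cap D$ is at most $C\ell^{-1/4}|\partial_DA|$ in absolute value. Since $|\psi_k|\leq4d$, we obtain for every set $A$
\begin{equation}\label{block}
|\chi(A\cap B)|\leq\sum_{B'\subset B\text{ good $k$-block}}|\psi_k(A\cap B')|+CL_k^{-1/4}|\partial_BA|+CX(B).
\end{equation}

\step{Step 3}{Propagation of \eqref{Psi}}
The $\ell^1$ norm of $\psi_{k+1}-\chi$ on $B$ is at most $X(B)$, so \eqref{block} also holds for $\psi_{k+1}$. Moreover $\psi_{k+1}(A\cap B)=0$ unless $B$ meets both $A$ and its complement. If $A$ is $(k+1)$-coarse, there are at most $C|\partial A|/L_{k+1}$ such blocks, by Appendix \ref{appB}. Using \eqref{X}, we get $\Psi_{k+1}(A)\leq\Psi_k(A)+CL_k^{-1/4}|\partial A|$. As $A$ is also $k$-coarse, \eqref{Psi} follows at level $k+1$.

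\step{Final Step}{Conclusion}
Let the blocks of $U$ be good, and let $A\subset U$ be $k$-coarse. On $U$ we have
\[
|\AV_{L_{k+1}}g_{k-1}|\leq|m_{k-1}|+L_{k+1}^{-5/4}\leq2L_{k+1}^{-5/4}.
\]
Counting along lines shows that $|A|\leq L_{k+1}|\partial A|$. Summing \eqref{block} over the blocks of $U$ and using \eqref{Psi}, we find
\[
|g_k(A)|\leq CL_0^{-1/4}|\partial A|+CX(U)\leq\tfrac14|\partial A|+CX(U).
\]
With \eqref{coarse} and \eqref{X}, this bounds the excess. If $U$ is quiet and $A$ is not empty, then $CX(U)\leq L_k/4\leq|\partial A|/4$. So $|g_k(A)|\leq|\partial A|/2$, and \eqref{coarse} gives \eqref{margin}.
\end{proof}

\subsection{Proof of Lemma \ref{stab}}
Define
\[
\CC=\{(\pi,t)\in\PP\times[0,1]:\ |m_k(\pi,t)|\leq\theta_k\text{ for all }k\geq0\}.
\]
This set is compact and invariant under reflection.

Fix $\pi$. The $0$-th sweep changes a site only if some site within distance $2L_0$ is not weak. So $|m_0-\ee h_0|\leq CL_0^dp$. By \eqref{scales}, $m_0\geq\eta/4>\theta_0$ at $t=1$, and $m_0<-\theta_0$ at $t=0$. Thus $\CC\subset\PP\times(0,1)$, and there is a closed interval $I_0$ on which $|m_0|\leq\theta_0$, with $m_0=\pm\theta_0$ at its two ends.

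Suppose that $|m_j|\leq\theta_j$ on a closed interval $I_k$ for all $j\leq k$, and that $m_k$ takes the values $-\theta_k$ and $\theta_k$ at its ends. For $t\in I_k$, Lemma \ref{renorm} shows that $g_{k+1}=g_k$ outside active $(k+1)$-blocks. By Proposition \ref{prob},
\[
|m_{k+1}-m_k|\leq Cq_{k+1}\leq\theta_k/2 .
\]
Since $\theta_{k+1}<\theta_k/2$, continuity gives an interval $I_{k+1}\subset I_k$ with the same properties at level $k+1$. Any $t\in\bigcap_kI_k$ satisfies $(\pi,t)\in\CC$.

From now on $(\pi,t)\in\CC$, so Lemma \ref{renorm} applies at every level. We call $z$ {\em regular} if, for every $k\geq1$, all $k$-boxes within distance $L_0$ of $z$ are quiet. This has probability at least $1-C\sum_kq_k\geq0.99$, and (1) is clear.

\medskip\noindent{\em Proof of} (2). Choose $k\geq0$ with $L_k<\diam K\leq L_{k+1}$. Then $K$ lies in a quiet $(k+1)$-box, and $K\subset K'$. We apply \eqref{compare} to $\tau$ and to $\tau^K$, and then \eqref{flip} and \eqref{margin}:
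\[
H_h(\tau)-H_h(\sigma)\geq H_{g_k}(\tau)-H_{g_k}(\tau^K)\geq2\big(|\partial K|-|g_k(K)|\big)\geq|\partial K'| .
\]
Every lattice line meeting $K$ contains an edge of $\partial K'$. Hence $|\partial K'|\geq\max(L_0,w(K))$.

\medskip\noindent{\em Proof of} (3). Fix $y\in\zz^d$. Call $x$ {\em mixed} if $x$ and $x+y$ lie in infinite clusters of $\sigma$ with opposite signs. It suffices to show that the origin is almost surely not mixed.

Let $U$ be a quiet $(k+1)$-box, and let $A=U\cap\{\sigma=-1\}$. By \eqref{compare}, reversing $A$ does not lower $H_{g_k}$. So \eqref{flip} gives $|\partial A|+g_k(A)\leq2|\partial U|$, and \eqref{margin} gives $|\partial A'|\leq4|\partial U|$. Suppose that $x$ is mixed, and that $x$ and $x+y$ are at distance greater than $L_k+1$ from the complement of $U$. Their components in $A$ and in its complement have diameter greater than $L_k$. So exactly one of the two sites lies in $A'$, and $\partial A'$ has an edge within distance $|y|$ of $x$. It follows that the proportion of mixed sites in $U$ is at most $C_yL_k/L_{k+1}$, with $C_y$ depending only on $d$ and $y$. By stationarity, the origin is mixed with probability at most $C_yL_k/L_{k+1}+q_{k+1}$. This tends to $0$ as $k\to\infty$.

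\medskip\noindent{\em Proof of} (4). With probability at least $1-CL_0^dp-2^d\sum_kq_k\geq0.99$, no projection ever changes the field at the origin. We show that $\sigma^+_0=+1$ almost surely on this event.

Number the successive tilings used in the sweeps by $i=1,2,\dots$, and let $g^{(i)}$ be the field after the $i$-th one, with $g^{(0)}=h$. Given a finite set $\Lambda_0\ni0$, let $\Lambda_i$ be the union of the boxes of the $i$-th tiling which meet $\Lambda_{i-1}$. Let $s_i$ be the spin at the origin in the largest minimizer for $g^{(i)}$ in $\Lambda_i$, with plus boundary condition. Suppose that $s_i=+1$. By part (3) of Lemma \ref{proj}, some minimizer for $g^{(i-1)}$ in $\Lambda_i$ equals $+1$ at the origin. Since $\Lambda_{i-1}\subset\Lambda_i$, Fact (2) gives $s_{i-1}=+1$.

Now let $i$ be the last index of the $k$-th sweep. For large $k$, the deterministic set $\Lambda_i$ lies in a $(k+1)$-box. With probability at least $1-q_{k+1}$, the field $g^{(i)}=g_k$ is balanced there, so that $s_i=+1$. Letting $k\to\infty$, we get $s_0=+1$ almost surely on our event. Letting $\Lambda_0\uparrow\zz^d$ gives $\sigma_0^+=+1$. The argument for $\sigma^-$ is symmetric. \qed

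\subsection{Proof of Lemma \ref{path}}
By ergodicity it is enough to obtain a positive probability. We insert a resonant path into a typical field. Most of the path is protected by a sheath of strong positive field, and a short end is exposed to the surrounding phase. We use that $\sigma^\pm$ is of type $\pm$, which was deduced from Lemma \ref{stab} in the First Step of Section \ref{selproof}.

Put $R=32d\cdot3^d$. We may assume that $L_0>8dR+4$. Let
\[
W=\{-2,\dots,2n+2\}\times\{-1,0,1\}^{d-1},
\]
so that $|W|\leq3^dn$. For each of the $n+1$ sites $z=ie_1$ with $n\leq i\leq2n$, let
\begin{align*}
T_z&=\{z-je_1:\ 0\leq j<n-R\}\cup\{z+je_2:\ 1\leq j\leq R\},\\
\Gamma_z&=\{z+e_3+je_2:\ 0\leq j\leq R\}.
\end{align*}
The set $T_z$ is an L-shaped path of $n$ sites. The segment $\Gamma_z$ meets $W$ and consists of neighbours of $T_z$. By Markov's inequality, with probability at least $0.97$ the origin and at least half of the sites $z$ are regular. We work on this event.

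\step{First Step}{Choice of $z$}
For a large cube $\Lambda$, let $\xi_\Lambda$ have least energy among the configurations equal to $+1$ on $W$ and to $\sigma^-$ outside $\Lambda$. Reversing one spin costs at most $8d$, so $H_h(\xi_\Lambda)-H_h(\sigma^-)\leq8d|W|\leq Rn/4$. The cluster $K$ of $\xi_\Lambda$ containing $W$ is finite, as $\sigma^-$ is of type $-$. By part (2) of Lemma \ref{stab} at the origin, $w(K)\leq Rn/4$.

Each segment $\Gamma_z$ on which $\xi_\Lambda=+1$ lies in $K$ and accounts for $R+1$ lines of its own in $w(K)$. So there are at most $n/4$ such segments. The same is true for an accumulation point $\xi$ of $\xi_\Lambda$ as $\Lambda\uparrow\zz^d$. We can therefore choose a regular site $z$ and a site $y\in\Gamma_z$ with $\xi_y=-1$. Write $T=T_z$.

\step{Second Step}{Modification of the field}
We order $n_a$ increments $\delta$ and $n_b$ increments $-\delta'$ as follows. While both kinds remain, we take $-\delta'$ if the current sum exceeds $-1$, and $\delta$ otherwise. We then use up the remaining increments. The total is $-2$ by \eqref{res}, and all partial sums lie in $[-2,0]$.

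Define $h'$ by placing the corresponding values $a$ and $b$ in this order along $T$, the value $c$ on $W\setminus T$, and by keeping $h$ elsewhere. For a subpath $I$ of $T$, the quantity $|\partial I|+h'(I)$ equals $2$ plus the sum of the increments along $I$. Hence
\begin{equation}\label{onT}
|\partial A|+h'(A)\geq0\ \text{ for all }A\subset T,\qquad|\partial T|+h'(T)=0 .
\end{equation}

\step{Third Step}{The minus phase}
The sites of $T\setminus W$ were weak, so $h'\leq h$ outside $W$. The configuration $\xi$ equals $+1$ on $W$, and it is a minimizer for $h$ in every finite set disjoint from $W$. Facts (1) and (2) give $\sigma^-(h')\leq\xi$. In particular $\sigma^-_y(h')=-1$.

\step{Fourth Step}{The plus phase}
Let $\Xi$ be the set of sites within distance $3L_0$ of $z$. For a cube $\Lambda\supset W\cup\Xi$, let $\sigma$ be the largest minimizer for $h'$ in $\Lambda$ with boundary condition $\sigma^+=\sigma^+(h)$. We claim that $\sigma=+1$ on $T$ and at its neighbours.

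Each site of $W\setminus T$ is adjacent to at least two others. As $c>2d-2$, formula \eqref{flip} shows that raising all minus spins of $W\setminus T$, if there were any, would lower the energy. So $\sigma=+1$ on $W\setminus T$. Suppose that a minus cluster $K$ of $\sigma$ contains a site or a neighbour of $T$. There are two cases.

Assume first that $K\subset T\cup\Xi$. Each lattice line meets $T$ in an interval, so it carries at least as many edges of $\partial K$ as of $\partial(K\cap T)$. As $T$ is planar and $d\geq3$, each site outside $T$ lies on a lattice line which misses $T$. So if $K\not\subset T$, then $|\partial K|\geq|\partial(K\cap T)|+2$. The sites of $K\setminus T$ are weak, so $|h'(K\setminus T)|\leq\eta|\Xi|\leq1$. By \eqref{onT}, we have $|\partial K|+h'(K)\geq0$, whether or not $K\subset T$. Raising $K$ thus does not increase the energy. This contradicts the maximality of $\sigma$.

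Assume now that $K\not\subset T\cup\Xi$. The only edge from $T\cap W$ to the complement of $W$ joins $z+e_2$ to $z+2e_2$. So $K\setminus W$ contains a path which starts within distance $R+1$ of $z$ and leaves $\Xi$. Let $\tau$ be obtained from $\sigma$ by setting $W$ to $+1$. The path lies in a minus cluster of $\tau\wedge\sigma^+$. This cluster is finite, because $\tau\wedge\sigma^+$ is a finite perturbation of $\sigma^+$, which is of type $+$. By Fact (1) and part (2) of Lemma \ref{stab},
\[
H_h(\tau\vee\sigma^+)-H_h(\tau)\leq H_h(\sigma^+)-H_h(\tau\wedge\sigma^+)\leq-L_0 .
\]
The left-hand side is the cost, for $\tau$ and $h$, of raising the set $\{\tau<\sigma^+\}\subset\Lambda\setminus W$. We compare it with the cost of raising the same set for $\sigma$ and $h'$. In \eqref{flip}, at most $R$ values of the field and one boundary edge differ. So the latter cost is at most $-L_0+8dR+4<0$. This contradicts the minimality of $\sigma$, and the claim is proved.

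Letting $\Lambda\uparrow\zz^d$ along a subsequence, we obtain a ground state for $h'$ which equals $+1$ on $T$ and at its neighbours. The same then holds for $\sigma^+(h')$, and by \eqref{onT} the set $T$ is free for $\sigma^+(h')$.

\step{Last Step}{Positive probability}
For some deterministic $z$, the construction succeeds on a set of fields $h$ of positive probability. The field $h'$ has the required property. It is obtained from $h$ by prescribing, on the finite set $W\cup T_z$, fixed values which are atoms of the one-site law. By independence, the required property has positive probability. \qed

\appendix

\section{Proof of Proposition \ref{prob} (Quiet Boxes are Typical)}\label{appA}

Let $k\geq1$, and let $D$ be a dyadic cube of side $\ell\geq L_k$. Then $\ee g_{k-1}(D)=m_{k-1}|D|$. We split $D$ into residue classes modulo $2^{d+4}L_{k-1}$. Within each class, the values of $g_{k-1}$ are independent and bounded by $2d$. Hoeffding's lemma in each class, and H\"older's inequality across the classes, give
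\[
\ee\exp\big(\lambda(g_{k-1}(D)-m_{k-1}|D|)\big)\leq\exp\big(C\lambda^2L_{k-1}^d\ell^d\big)\qquad(\lambda\in\mathbb R).
\]
Since $d\geq3$ and $L_{k-1}^d\leq\ell^{1/8}$, the probability that $D$ is $k$-charged is at most
\[
2\exp\big(-\kappa\,\ell^{\,d-5/2}L_{k-1}^{-d}\big)\leq\exp\big(-L_k^{1/4}\big).
\]

We now prove by induction that a $k$-block is bad with probability at most $r_k:=L_{k+2}^{-4d}$, and that a $k$-box is not quiet with probability at most $q_k$. For $k=1$ these probabilities are at most $(3L_1)^dp$ and $(6L_1)^dp$, which suffices by \eqref{scales}.

It follows inductively from the definitions that whether a $k$-block is good, or a $k$-box is quiet, depends only on the field within distance $L_k$ of it. So $k$-blocks at mutual distances greater than $4L_k$ are active independently. Among any $s$ blocks, at least $s/9^d$ are at such mutual distances. Each is active with probability at most $2^dq_k$, and $L_{k+1}^d\,2^dq_k\leq1/2$. By a union bound, a $(k+1)$-block is bad with probability at most
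\[
CL_{k+1}^d\exp\big(-L_k^{1/4}\big)+2^{-L_k^{1/4}/9^d}\leq r_{k+1}.
\]
Here we used that $r_{k+1}$ is a fixed negative power of $L_k$, and that $L_0$ is large. Finally, a $(k+1)$-box is not quiet with probability at most $2^dr_{k+1}+(4L_{k+1})^dr_k\leq q_{k+1}$. \qed

\section{Auxiliary Inequalities of Lemma \ref{renorm}}\label{appB}

\subsection{Isoperimetry in a Cube}
For a cube $D$ of side $\ell$ and any set $A$,
\begin{equation}\label{iso}
\min\big(|A\cap D|,|D\setminus A|\big)\leq4\ell\,|\partial_DA| .
\end{equation}
Indeed, join each site of $A\cap D$ to each site of $D\setminus A$ by the path which corrects the coordinates one after the other. Each such path uses an edge of $\partial_DA$, and each edge is used by at most $2\ell^{d+1}$ paths. So $|A\cap D|\,|D\setminus A|\leq2\ell^{d+1}|\partial_DA|$, and one of the two factors is at least $\ell^d/2$.

\subsection{Blocks Cut by a Coarse Set}
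If $A$ is $k$-coarse, then at most $C|\partial A|/L_k$ of the $k$-blocks meet both $A$ and its complement. Indeed, such a block contains adjacent sites $x\in A$ and $y\notin A$, whose components both have diameter greater than $L_k$. For $2\leq r\leq L_k/4$, the set of sites at distance exactly $r$ from $x$ is connected and meets both components. It therefore contains an edge of $\partial A$. This gives at least $L_k/4-1$ edges within distance $L_k/4$ of the block, and each edge is counted for at most $3^d$ blocks.

\end{document}
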